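\documentclass[aps,pra,twocolumn,showkeys,nofootinbib,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{physics}
\usepackage{hyperref}

\newcommand{\hilbert}{\mathcal{H}}
\newcommand{\obs}[1]{\mathsf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{implication}{Implication}

\allowdisplaybreaks

\begin{document}

\title{Exact quantum time with the least reversal allowed by positive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Quantum clocks; intrinsic time; positive energy; Unruh-Wald theorem; group averaging; pairs of projections.}

\begin{abstract}
How closely can a clock with positive energy imitate the ideal clock forbidden by the theorems of Pauli and of Unruh and Wald? Stoica (2026) proposed that a sharp intrinsic time survives these theorems if we give up its monotonic correlation with the Schr\"odinger parameter $t$. I determine how much has to be given up.

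If energy is bounded from below and a clock can pass a mark with certainty, its probability of crossing that mark backward is at least $1/4$, in the worst case over states and delays. As long as this probability stays uniformly below $1/4$, the largest forward and backward probabilities are exactly equal. The bound involves no energy scale, and it extends to unsharp clocks read by L\"uders measurements.

I construct sharp time observables that attain $1/4$ at every mark and every delay. For them the timeless wavefunction is an absolutely convergent integral, and it evolves unitarily in the intrinsic time, by a law independent of the state. Any prescribed dynamics, including the creation of permanent records, can be realized exactly. A subsystem decoupled from the clock obeys the Schr\"odinger equation with its own Hamiltonian. I also find the optimal exponential suppression of long backward jumps, which is attained by the virial of a free gas.
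\end{abstract}

\maketitle

\begin{quote}
\emph{The way up and the way down is one and the same.}
\end{quote}
\begin{flushright}
Heraclitus, \emph{Fragments}.
\end{flushright}

%------------------------------------------------------------%
\section{Introduction}
\label{s:intro}

A closed quantum system evolves according to
\begin{equation}
\psi(t)=\obs{U}(t)\psi,\qquad \obs{U}(t)=e^{-i\obs{H}t},
\end{equation}
where $\hbar=1$. All Hilbert spaces below are separable. The ideal clock is the system on $L^2(\R)$ whose reading $\obs{T}$ is multiplication by $\tau$ and whose Hamiltonian is
\begin{equation}
\obs{K}=-i\dv{\tau}.
\end{equation}
It is sharp, it never runs backward, and conditioning a stationary state on its reading gives the Schr\"odinger equation exactly~\cite{PageWootters,GLM}. But its energy is not bounded from below, as Pauli observed~\cite{Pauli}.

Unruh and Wald showed that the obstruction is not specific to this model: if $\obs{H}$ is bounded from below, a clock that never runs backward does not run at all~\cite{UnruhWald}. This also follows from a lemma of Hegerfeldt and Ruijsenaars, by which, for such $\obs{H}$, an orbit that stays in a closed subspace during an open time interval stays there forever~\cite{HR}.

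Stoica~\cite{Stoica} proposed to keep a sharp observable $\obs{T}$ as the intrinsic time, and to stop regarding $t$ as time. The world is then described by the group average~\cite{Marolf}
\begin{equation}
\label{eq:average}
\Psi(\tau)=\int_\R\psi(\tau;t)\dd{t},
\end{equation}
which formally satisfies the Wheeler-DeWitt-type constraint $\obs{H}\Psi=0$. If $\Psi$ is spread uniformly in $\tau$, it obeys an intrinsic Schr\"odinger equation whose generator is the translation in $\tau$. In this proposal uniformity is an assumption about the state, and in~\cite{StoicaCosmology} it is obtained by calibrating $\obs{T}$ on a given $\Psi$. The recovery of the Hamiltonian of a subsystem is left open in~\cite{Stoica}. Nor do the no-go theorems say how badly the order of the readings must disagree with the order of $t$. They exclude only a backward probability that is exactly zero.

Here I treat both questions together. We first need to measure the disagreement.

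\begin{definition}
\label{def:fb}
A \emph{mark} is an orthogonal projection $\obs{P}$, representing the statement that some reading has been passed. The marks of a self-adjoint $\obs{T}$ are $1_{(a,\infty)}(\obs{T})$, $a\in\R$. With $\obs{Q}=\obs{I}-\obs{P}$, the \emph{forward} and \emph{backward probabilities} at the delay $t>0$ are
\begin{equation}
f(t)=\norm{\obs{P}\obs{U}(t)\obs{Q}}^2,\quad
b(t)=\norm{\obs{Q}\obs{U}(t)\obs{P}}^2.
\end{equation}
\end{definition}

Thus $b(t)$ is the supremum, over the states that have passed the mark, of the probability of being found before it at a time $t$ later. The ideal clock has $f=1$ and $b=0$. For subspaces, the Unruh-Wald theorem says that positive energy and $b\equiv0$ imply $f\equiv0$. One might expect that enough energy makes $b$ as small as we please while $f=1$. The first result shows that it does not.

\begin{theorem}[One-quarter law]
\label{thm:quarter}
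Let $\obs{H}$ be self-adjoint and bounded from below, and let $\obs{P}$ be any mark.

(a) If $\sup_{0<t\leq t_1}b(t)<1/4$, then $f(t)=b(t)$ for all $0<t\leq t_1$.

(b) If $\limsup_{t\to\infty}b(t)<1/4$, then $f(t)=b(t)<1$ for all $t>0$. For this part it suffices that the spectrum $\sigma(\obs{H})$ is not the whole of $\R$.
\end{theorem}

Part (a) raises the threshold in the Unruh-Wald theorem from $0$ to $1/4$. Part (b) is a stable form of Pauli's theorem. It also shows that the reversals persist at arbitrarily long delays.

The second result shows that $1/4$ is attained, by clocks whose intrinsic dynamics is exact. Call $F:\R\to\R$ \emph{admissible} if it is smooth and bounded from below, with $F'>0$ and $F''\geq0$. Such an $F$ is a diffeomorphism onto $(\inf F,\infty)$.

\begin{theorem}[Exact and optimal time]
\label{thm:exact}
Let $F$ be admissible, let $\obs{h}_0$ be a self-adjoint operator bounded from below on a Hilbert space $\mc{K}\neq\{0\}$, and let $\obs{W}(\tau)$ be a strongly continuous family of unitaries on $\mc{K}$. On $L^2(\R;\mc{K})$, let $\obs{T}$ and $\obs{W}$ be the multiplications by $\tau$ and $\obs{W}(\tau)$. Then
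\begin{equation}
\label{eq:H}
\obs{H}=\obs{W}\big(F(\obs{K})+\obs{h}_0\big)\obs{W}^\dagger
\end{equation}
is bounded from below and has the following properties.

(a) For every mark of $\obs{T}$ and every $t>0$,
\begin{equation}
f(t)=1,\qquad b(t)=\tfrac14.
\end{equation}

(b) For all $\psi$ in a dense subspace $\mc{D}$, the integral~\eqref{eq:average} converges absolutely at every $\tau$, solves $\obs{H}\Psi=0$ as a functional on $\mc{D}$, and equals
\begin{equation}
\label{eq:history}
\Psi(\tau)=\obs{W}(\tau)e^{i\tau\kappa}\chi,\qquad \kappa=F^{-1}(-\obs{h}_0).
\end{equation}
Here $\kappa$ acts on the spectral subspace $\mc{K}_0$ on which $\obs{h}_0<-\inf F$. As $\psi$ varies, $\chi$ ranges over all vectors whose $\obs{h}_0$-spectral support is a compact subset of $(-\infty,-\inf F)$.
\end{theorem}

Several earlier results are close to these. With positive energy, exact relational evolution of a decoupled system is known for unsharp clocks, described by covariant positive operator-valued measures (POVMs)~\cite{HSL}. Including measurement interactions with nonideal clocks can spoil unitarity~\cite{HSC}. Rijavec characterized unitary relational dynamics up to replacing the constraint by another one with the same solutions~\cite{Rijavec}. Theorem~\ref{thm:exact}(b) uses that freedom, and its point is that a single choice gives positive energy, a sharp clock, and the optimal value of $b$.

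Concerning the evolution in $t$, there are bounded observables with monotonic expectation values~\cite{Strauss}, which come from the unsharp canonical time~\cite{Hall}. Quantum backflow has its own dimensionless constant, about $0.04$~\cite{BrackenMelloy}, but that constant concerns one Hamiltonian and states of positive momentum. Analyticity gives lower bounds on decay~\cite{FacchiLonigro} and on revivals~\cite{BKS,ChenWong} along a single orbit, and the revival bounds vanish exponentially with the energy. I know of no earlier energy-independent lower bound on $b$ that holds for all clocks.

In Section~\ref{s:price} we prove Theorem~\ref{thm:quarter} and its counterpart for unsharp clocks. In Section~\ref{s:intrinsic} we prove Theorem~\ref{thm:exact}, recover the Schr\"odinger equation of a subsystem, and find how rare long backward jumps can be.

%------------------------------------------------------------%
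\section{The price of a direction of time}
\label{s:price}

%------------------------------------------------------------%
\subsection{When are the way up and the way down the same?}
\label{s:two-projections}

Write $\obs{P}_t=\obs{U}(t)^\dagger\obs{P}\obs{U}(t)$. Then $\sqrt{b(t)}=\norm{(\obs{I}-\obs{P}_t)\obs{P}}$ and $\sqrt{f(t)}=\norm{\obs{P}_t(\obs{I}-\obs{P})}$. These two numbers are related by a classical fact (\cite{Kato}, Theorem~I.6.34), which underlies the index of a pair of projections~\cite{ASS}.

\begin{lemma}[Kato]
\label{lemma:kato}
Let $\obs{P}$ and $\obs{R}$ be orthogonal projections with $d=\norm{(\obs{I}-\obs{R})\obs{P}}<1$. Then $\norm{\obs{R}(\obs{I}-\obs{P})}=\norm{\obs{R}-\obs{P}}$, and this number is either $d$ or $1$.
\end{lemma}
\begin{proof}
We may assume $\obs{P}\neq0$. Regard $\obs{X}=\obs{R}\obs{P}$ as a map from the range of $\obs{P}$ to that of $\obs{R}$. The spectrum of $\obs{X}^\dagger\obs{X}$ has minimum $1-d^2>0$, and that of $\obs{X}\obs{X}^\dagger$ has minimum $1-\norm{\obs{R}(\obs{I}-\obs{P})}^2$. The two spectra agree away from $0$, so $\norm{\obs{R}(\obs{I}-\obs{P})}$ is $d$ or $1$. In
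\begin{equation}
\obs{R}-\obs{P}=\obs{R}(\obs{I}-\obs{P})-(\obs{I}-\obs{R})\obs{P},
\end{equation}
the two terms act on orthogonal subspaces and have orthogonal ranges. Hence $\norm{\obs{R}-\obs{P}}$ is the larger of their norms.
\end{proof}

In particular, since $\sqrt{b(t)}\leq\norm{\obs{P}_t-\obs{P}}$,
\begin{equation}
\label{eq:balanced}
\norm{\obs{P}_t-\obs{P}}<1\ \Rightarrow\ f(t)=b(t)=\norm{\obs{P}_t-\obs{P}}^2.
\end{equation}

\begin{lemma}
\label{lemma:path}
Let $\obs{V}_s$ be a norm-continuous family of unitaries, with $s$ in an interval, and let $\obs{P}$ be an orthogonal projection with $\norm{(\obs{I}-\obs{P})\obs{V}_s\obs{P}}\leq c<1$ for all $s$. If $\|\obs{V}_s^\dagger\obs{P}\obs{V}_s-\obs{P}\|<1$ for one $s$, then $\|\obs{V}_s^\dagger\obs{P}\obs{V}_s-\obs{P}\|\leq c$ for all $s$.
\end{lemma}
\begin{proof}
This norm is continuous in $s$, and by Lemma~\ref{lemma:kato} it takes its values in $[0,c]\cup\{1\}$.
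\end{proof}

If $\obs{H}$ is bounded, Lemma~\ref{lemma:path} applies to $\obs{U}(t)$ itself. If it is only bounded from below, $\obs{U}(t)$ need not be norm-continuous, and $f$ can jump from $0$ to $1$ at $t=0$. We need other paths of unitaries.

%------------------------------------------------------------%
\subsection{Trading the past for the future}
\label{s:filter}

We work on the space of histories $L^2(\R;\hilbert)$, as in~\cite{Howland}, with the Cayley transform of the generator of translations, familiar from Lax-Phillips theory~\cite{LaxPhillips}. For $\eta>0$, let
\begin{equation}
\begin{aligned}
(\obs{A}_\eta\xi)(t)&=\eta\int_{-\infty}^t e^{-\eta(t-s)}\xi(s)\dd{s},\\
\obs{V}_\eta&=\obs{I}-2\obs{A}_\eta.
\end{aligned}
\end{equation}
The Fourier transform $\xi\mapsto\int e^{iEt}\xi(t)\dd{t}$ turns $\obs{A}_\eta$ into multiplication by $\eta/(\eta-iE)$. Therefore $\norm{\obs{A}_\eta}=1$ and $\obs{V}_\eta$ is unitary. For the normalized functions $g^\eta_\pm(t)=\sqrt{2\eta}\,e^{-\eta\abs{t}}1_{\{\pm t>0\}}$, direct integration gives
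\begin{equation}
\label{eq:swap}
\obs{V}_\eta(g^\eta_-\psi)=-g^\eta_+\psi,\qquad\psi\in\hilbert.
\end{equation}
So $\obs{V}_\eta$ turns an average over the past into an average over the future, while using only positive delays. The factor $2$ in its definition will be the origin of the threshold $(1/2)^2$.

At this stage we can allow an unsharp mark, that is, an operator $0\leq\obs{M}\leq\obs{I}$. Let $\mathbf{M}$ be the multiplication by $\obs{U}(t)^\dagger\obs{M}\obs{U}(t)$ on histories, and let
\begin{equation}
\beta(t)=\big\|\sqrt{\obs{I}-\obs{M}}\,\obs{U}(t)\sqrt{\obs{M}}\big\|.
\end{equation}
This function is lower semicontinuous, hence measurable. For a projection, $\beta=\sqrt{b}$.

\begin{lemma}
\label{lemma:filter}
Suppose that some $E_*\in\R$ lies at a distance greater than $4\eta$ from $\sigma(\obs{H})$. Then
\begin{equation}
\label{eq:filter}
\big\|\obs{V}_\eta^\dagger\mathbf{M}\obs{V}_\eta-\mathbf{M}\big\|
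\leq c_\eta:=2\eta\int_0^\infty e^{-\eta t}\beta(t)\dd{t}.
\end{equation}
\end{lemma}
\begin{proof}
The left side is at most $1$, so we may assume $c_\eta<1$. Apply the unitary map $\xi(t)\mapsto\obs{U}(t)\xi(t)$, followed by the Fourier transform. Then $\mathbf{M}$ becomes the constant $\obs{M}$, and $\obs{A}_\eta$ becomes multiplication by
\begin{equation}
\label{eq:resolvent}
\begin{aligned}
\obs{A}(E)&=\eta\int_0^\infty e^{-\eta t+iEt}\obs{U}(t)\dd{t}\\
&=\eta\big(\eta+i(\obs{H}-E)\big)^{-1}.
\end{aligned}
\end{equation}
The operator $\obs{C}(E)=\obs{I}-2\obs{A}(E)$ is unitary and norm-continuous in $E$. It suffices to show that $\|\obs{C}(E)^\dagger\obs{M}\obs{C}(E)-\obs{M}\|\leq c_\eta$ for every $E$.

Define the isometry $\obs{J}\psi=(\sqrt{\obs{M}}\psi,\sqrt{\obs{I}-\obs{M}}\psi)$ into $\hilbert\oplus\hilbert$, and let $\Pi$ project on the first summand, so that $\obs{J}^\dagger\Pi\obs{J}=\obs{M}$. The operator
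\begin{equation}
\widetilde{\obs{C}}(E)=\obs{I}-2\obs{J}\obs{A}(E)\obs{J}^\dagger
\end{equation}
satisfies $\widetilde{\obs{C}}\obs{J}=\obs{J}\obs{C}$, and it is the identity on the orthogonal complement of the range of $\obs{J}$. Hence it is unitary. By the first line of~\eqref{eq:resolvent},
\begin{equation}
\|(\obs{I}-\Pi)\widetilde{\obs{C}}\Pi\|
=2\big\|\sqrt{\obs{I}-\obs{M}}\,\obs{A}(E)\sqrt{\obs{M}}\big\|\leq c_\eta.
\end{equation}
By the second line, $\|\widetilde{\obs{C}}(E_*)-\obs{I}\|<1/2$, so $\|\widetilde{\obs{C}}^\dagger\Pi\widetilde{\obs{C}}-\Pi\|<1$ at $E_*$. Lemma~\ref{lemma:path} gives $\|\widetilde{\obs{C}}^\dagger\Pi\widetilde{\obs{C}}-\Pi\|\leq c_\eta$ for all $E$. Multiplying by $\obs{J}^\dagger$ on the left and by $\obs{J}$ on the right completes the proof.
\end{proof}

This is the only place in the proof of Theorem~\ref{thm:quarter} where the spectrum of $\obs{H}$ matters. If $\obs{H}$ is bounded from below, $E_*$ exists for every $\eta$. If we know only that $\sigma(\obs{H})\neq\R$, it exists for all small $\eta$.

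%------------------------------------------------------------%
\subsection{Do unsharp clocks help?}
\label{s:unsharp}

Suppose that an unsharp mark is tested twice, the first time with the L\"uders update $\psi\mapsto\sqrt{\obs{M}}\psi$. Then $\beta(t)^2$ is the supremum of the joint probability of finding first ``passed'' and, at a time $t$ later, ``not yet passed''.

\begin{proposition}
\label{prop:unsharp}
Let $\obs{H}$ be bounded from below, $0\leq\obs{M}\leq\obs{I}$, $\norm{\psi}=1$, and $p(t)=\langle\psi(t),\obs{M}\psi(t)\rangle$. For every $\eta>0$,
\begin{multline}
\label{eq:laplace}
\abs{\int_0^\infty e^{-2\eta t}\big[p(t)-p(-t)\big]\dd{t}}\\
\leq\int_0^\infty e^{-\eta t}\beta(t)\dd{t}.
\end{multline}
If, for some state, $p(t)$ tends to $0$ as $t\to-\infty$ and to $1$ as $t\to\infty$, then $\limsup_{t\to\infty}\beta(t)^2\geq1/4$.
\end{proposition}
\begin{proof}
Take the expectation value of the operator in~\eqref{eq:filter} in the history $g^\eta_-\psi$, and use~\eqref{eq:swap}. For the last claim, multiply~\eqref{eq:laplace} by $\eta$ and let $\eta\to0$. The left side tends to $1/2$, and the upper limit of the right side is at most $\limsup_{t\to\infty}\beta(t)$.
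\end{proof}

For a time-covariant POVM on $\R$, the probability of a positive reading goes from $0$ to $1$ in every state. So these clocks are subject to the same bound when they are read twice in this way, even though their single-time statistics are perfectly monotonic.

%------------------------------------------------------------%
\subsection{Pausing the history twice}
\label{s:pauses}

Lemma~\ref{lemma:filter} compares two time averages, whereas Theorem~\ref{thm:quarter} requires us to compare two instants. To do this, we insert a pause in the history at each of the two instants, and move the weight of the averages continuously into the pauses.

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
Let $\beta=\sqrt{b}$, with $\beta(0)=0$. There is a constant $\beta_*<1/2$ such that $\beta\leq\beta_*$ on $[0,t_1]$ in case (a), and on some $[t_*,\infty)$, $t_*>0$, in case (b). Fix $t_0>0$, with $t_0\leq t_1$ in case (a) and $t_0\geq t_*$ in case (b). Set
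\begin{equation}
\label{eq:c}
c=\begin{cases}
2\beta_*+2e^{-\eta t_1}&\text{in (a)},\\
2\beta_*+2\eta t_*+4\sqrt{\eta t_*}&\text{in (b)}.
\end{cases}
\end{equation}
Take any $\eta$ for which $c<1$ and Lemma~\ref{lemma:filter} applies. All large $\eta$ qualify in case (a), and all small $\eta$ in case (b). We will show that
\begin{equation}
\label{eq:key}
\norm{\obs{P}_{t_0}-\obs{P}}\leq c+2\eta t_0.
\end{equation}

\emph{Step 1: a path of unitaries.}
Let $Z_0=[0,1]$, $Z_1=[1+t_0,2+t_0]$, $Z=Z_0\cup Z_1$, and $\gamma(u)=\int_0^u1_{\R\setminus Z}$. Then $\gamma=0$ on $Z_0$ and $\gamma=t_0$ on $Z_1$. Let $\mathbf{P}$ be the projection on $L^2(\R;\hilbert)$ that multiplies by $\obs{P}_{\gamma(u)}$.

For $\lambda\geq0$, let $w=\lambda$ on $Z$ and $w=\eta$ elsewhere, and let $x(u)=\int_1^u w$. The map
\begin{equation}
(\obs{S}\xi)(u)=\sqrt{w(u)}\,\xi(x(u))
\end{equation}
is an isometry of $L^2(\R;\hilbert)$. The contraction $\obs{S}\obs{A}_1\obs{S}^\dagger$ has the scalar kernel
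\begin{equation}
a_\lambda(u,u')=\sqrt{w(u)w(u')}\,e^{x(u')-x(u)}1_{\{u>u'\}}.
\end{equation}
The operator $\mathbf{V}_\lambda=\obs{I}-2\obs{S}\obs{A}_1\obs{S}^\dagger$ satisfies $\mathbf{V}_\lambda\obs{S}=\obs{S}\obs{V}_1$, and it is the identity on the orthogonal complement of the range of $\obs{S}$. So it is unitary.

The kernel depends on $\lambda$ only in the region $u>u'$, $u\geq0$, $u'\leq2+t_0$. For $\lambda$ in a bounded set, it is at most a constant times $e^{-\eta(u-u')}$, which is square integrable over this region. By dominated convergence in the Hilbert-Schmidt norm of scalar kernels, $\mathbf{V}_\lambda$ is norm-continuous for $\lambda\in[0,\infty)$.

\emph{Step 2: a bound along the path.}
We claim that
\begin{equation}
\label{eq:along}
\norm{(\obs{I}-\mathbf{P})\mathbf{V}_\lambda\mathbf{P}}\leq c\qquad\text{for all }\lambda\geq0.
\end{equation}
This operator has the kernel $-2a_\lambda(u,u')(\obs{I}-\obs{P}_{\gamma(u)})\obs{P}_{\gamma(u')}$. With $\Delta=\gamma(u)-\gamma(u')$, the pointwise norm of the kernel is
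\begin{equation}
2a_\lambda\beta(\Delta)\leq2\beta_*a_\lambda+2a_\lambda1_X,
\end{equation}
where $X=\{\Delta>t_1\}$ in case (a) and $X=\{0<\Delta<t_*\}$ in case (b). The norm of an integral operator is at most that of any scalar kernel dominating it pointwise. The first term contributes at most $2\beta_*$, so it remains to bound the norm of $a_\lambda1_X$.

In case (a), $x(u)-x(u')\geq\eta\Delta>\eta t_1$ on $X$. Thus $a_\lambda1_X$ is dominated by the kernel of $\obs{S}\obs{G}\obs{S}^\dagger$, where $\obs{G}$ is the convolution with $e^{-r}1_{\{r>\eta t_1\}}$. Its norm is at most $e^{-\eta t_1}$.

In case (b), $X$ contains no pair with both points in $Z$, because then $\Delta=0$ or $\abs{\Delta}=t_0\geq t_*$. Where both points are outside $Z$, the kernel is at most $\eta$, and its rows and columns have supports of measure at most $t_*$. This part has norm at most $\eta t_*$, by Schur's test. Where $u'\in Z$ and $u\notin Z$, the point $u$ lies in a set of measure at most $2t_*$, and $\int a_\lambda(u,u')^2\dd{u'}=\eta/2$. This part has Hilbert-Schmidt norm at most $\sqrt{\eta t_*}$. The same holds for $u\in Z$ and $u'\notin Z$, integrating first over $u$. This proves~\eqref{eq:along}.

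\emph{Step 3: the start of the path.}
Up to a null set, $\gamma$ identifies $\R\setminus Z$ with $\R$. At $\lambda=0$ we have $x=\eta\gamma$, so $\mathbf{V}_0$ acts as $\obs{V}_\eta$ outside the pauses and as the identity inside them. Splitting the integral in~\eqref{eq:filter} at $t_1$ or at $t_*$ shows that $c_\eta\leq c$. By Lemma~\ref{lemma:filter}, $\|\mathbf{V}_0^\dagger\mathbf{P}\mathbf{V}_0-\mathbf{P}\|\leq c<1$. Lemma~\ref{lemma:path} and~\eqref{eq:along} then give
\begin{equation}
\label{eq:all-lambda}
\|\mathbf{V}_\lambda^\dagger\mathbf{P}\mathbf{V}_\lambda-\mathbf{P}\|\leq c\qquad\text{for all }\lambda\geq0.
\end{equation}

\emph{Step 4: the end of the path.}
Let $\psi$ be a unit vector, $p(t)=\langle\psi,\obs{P}_t\psi\rangle$, and $\xi_\pm=\obs{S}(g^1_\pm\psi)$. By~\eqref{eq:swap}, $\mathbf{V}_\lambda\xi_-=-\xi_+$. By~\eqref{eq:all-lambda}, the averages of $p(\gamma(u))$ with the two probability densities $\norm{\xi_\pm(u)}^2$ differ by at most $c$.

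Now $x(Z_0)=[-\lambda,0]$ and $x(Z_1)=[\eta t_0,\eta t_0+\lambda]$. So $\xi_-$ has weight $1-e^{-2\lambda}$ on $Z_0$, and $\xi_+$ has weight $e^{-2\eta t_0}(1-e^{-2\lambda})$ on $Z_1$. Since $0\leq p\leq1$, letting $\lambda\to\infty$ gives
\begin{equation}
\abs{p(t_0)-p(0)}\leq c+1-e^{-2\eta t_0}\leq c+2\eta t_0.
\end{equation}
The supremum over $\psi$ yields~\eqref{eq:key}.

\emph{Step 5: all delays.}
We use the inequality
\begin{equation}
\label{eq:triangle}
\norm{\obs{P}_{t\pm s}-\obs{P}}\leq\norm{\obs{P}_t-\obs{P}}+\norm{\obs{P}_s-\obs{P}}.
\end{equation}
In case (a), fix $\eta$ and choose $\delta\in(0,t_1]$ with $c+2\eta\delta<1$. By~\eqref{eq:key} and~\eqref{eq:balanced}, $\norm{\obs{P}_t-\obs{P}}\leq\beta_*$ for $0<t\leq\delta$. If this bound holds at $t$ and at $s$, and $t+s\leq t_1$, then $\norm{\obs{P}_{t+s}-\obs{P}}\leq2\beta_*<1$, and~\eqref{eq:balanced} improves this to $\beta_*$. By induction the bound holds on $(0,t_1]$, so $f=b$ there.

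In case (b), for each $t_0\geq t_*$ choose $\eta$ so small that $c+2\eta t_0<1$. Then $\norm{\obs{P}_{t_0}-\obs{P}}\leq\beta_*$ by~\eqref{eq:key} and~\eqref{eq:balanced}. Writing any $t>0$ as $(t+t_*)-t_*$ in~\eqref{eq:triangle} gives $\norm{\obs{P}_t-\obs{P}}\leq2\beta_*<1$, so $f(t)=b(t)<1$.
\end{proof}

\begin{implication}
\label{imp:three}
Among all clocks with $f(t_1)=1$, the least value of $\sup_{0<t\leq t_1}b(t)$ is $0$ if $\obs{H}$ is unrestricted, $1/4$ if $\obs{H}$ is bounded from below, and $1$ if $\obs{H}$ is bounded.
\end{implication}
\begin{proof}
The ideal clock gives $0$. Theorems~\ref{thm:quarter}(a) and~\ref{thm:exact}(a) give $1/4$. For bounded $\obs{H}$, a supremum below $1$ would imply $f(t_1)<1$, by Lemma~\ref{lemma:path} applied to $\obs{U}(t)$.
\end{proof}

One may suspect that the reversal is caused by the first sharp reading, which can inject unlimited energy. But it is visible without that reading. Let $\phi=\obs{P}\phi$ be a unit vector with $d=\norm{(\obs{I}-\obs{P}_t)\phi}>0$, and let $\phi'=(\obs{I}-\obs{P}_t)\phi/d$. Then
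\begin{equation}
\obs{P}-\obs{P}_t\geq\dyad{\phi}+\dyad{\phi'}-\obs{I},
\end{equation}
and the right side has the eigenvalue $\langle\phi,\phi'\rangle=d$. Hence $\sup_\psi[p(0)-p(t)]\geq\sqrt{b(t)}$, and by density we may restrict the supremum to states of bounded energy. So, if energy is bounded from below and a sharp record can be made with certainty, there are undisturbed states of finite energy in which its probability falls by an amount arbitrarily close to $1/2$, or more.

%------------------------------------------------------------%
\section{Optimal intrinsic time}
\label{s:intrinsic}

%------------------------------------------------------------%
\subsection{Convex clocks}
\label{s:convex}

For the Hamiltonian~\eqref{eq:H}, monotonicity of $F$ makes the clock advance, and convexity limits its reversals. We use the convention $\hat g(k)=\int e^{-ik\tau}g(\tau)\dd{\tau}$. We also use Hilbert's inequality, which says that the kernel $1/(y+y')$ has norm exactly $\pi$ on $L^2(0,\infty)$ (\cite{HLP}, Ch.~IX).

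\begin{proof}[Proof of Theorem~\ref{thm:exact}(a)]
Clearly $\obs{H}\geq\inf F+\inf\sigma(\obs{h}_0)$. The unitaries $\obs{W}$ and $e^{-i\obs{h}_0t}$ commute with the marks, and translations commute with $F(\obs{K})$. So we may take $\obs{H}=F(\obs{K})$ on $L^2(\R)$ and $\obs{P}=1_{(0,\infty)}(\obs{T})$.

\emph{Upper bound on $b$.}
For $g\in C_c^\infty(0,\infty)$ and $j\in C_c^\infty(-\infty,0)$, the function $\rho(s)=\int\overline{j(\tau)}g(\tau+s)\dd{\tau}$ belongs to $C_c^\infty(0,\infty)$. With $\vartheta(k)=ks+tF(k)$,
\begin{equation}
\label{eq:matrix-element}
\langle j,\obs{U}(t)g\rangle=\lim_{L\to\infty}\int\frac{\rho(s)}{2\pi}\int_{-L}^Le^{-i\vartheta}\dd{k}\dd{s}.
\end{equation}
As in van der Corput's lemma, we integrate by parts,
\begin{equation}
\label{eq:parts}
\int_{k_1}^{k_2}e^{-i\vartheta}\dd{k}
=\frac{ie^{-i\vartheta}}{\vartheta'}\bigg|_{k_1}^{k_2}
-i\int_{k_1}^{k_2}e^{-i\vartheta}\Big(\frac1{\vartheta'}\Big)'\dd{k}.
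\end{equation}
The function $1/\vartheta'=1/(s+tF')$ is monotonic, with values in $(0,1/s)$. So the last integral has modulus at most $1/s$. Up to factors of constant modulus, the boundary terms contribute to~\eqref{eq:matrix-element}
\begin{equation}
\int\frac{\rho(s)\,e^{\mp iLs}}{s+tF'(\pm L)}\dd{s}=O(1/L).
\end{equation}
This estimate follows by one integration by parts in $s$, uniformly in the value $tF'(\pm L)>0$. Therefore
\begin{equation}
\begin{aligned}
\abs{\langle j,\obs{U}(t)g\rangle}
&\leq\frac1{2\pi}\iint\frac{\abs{j(\tau)}\abs{g(\tau')}}{\tau'-\tau}\dd{\tau}\dd{\tau'}\\
&\leq\tfrac12\norm{j}\norm{g},
\end{aligned}
\end{equation}
and $b(t)\leq1/4$.

\emph{Lower bound on $b$.}
Dilations of $\tau$ commute with $\obs{P}$, so $\sqrt{b(t)}=\|\obs{Q}e^{-itF(\mu\obs{K})}\obs{P}\|$ for every $\mu>0$. Let $\mu\to\infty$. For $k<0$, $e^{-itF(\mu k)}$ tends to $e^{-it\inf F}$. By~\eqref{eq:parts} with $\vartheta=tF(\mu k)$, its integral over any bounded interval in $(0,\infty)$ has modulus at most $3/(t\mu F'(0))$. Hence $e^{-itF(\mu\obs{K})}$ converges weakly to $e^{-it\inf F}1_{(-\infty,0)}(\obs{K})$. The operator $\obs{Q}1_{(-\infty,0)}(\obs{K})\obs{P}$ has the kernel $i/[2\pi(\tau'-\tau)]$, so its norm is $1/2$. The norm is weakly lower semicontinuous, so $b(t)\geq1/4$.

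\emph{The forward probability.}
For $\theta\in\R$, the operator $\obs{U}(t)^\dagger e^{i\theta\obs{T}/t}\obs{U}(t)$ acts as
\begin{equation}
\hat g(k)\mapsto e^{it[F(k)-F(k-\theta/t)]}\hat g(k-\theta/t).
\end{equation}
It converges strongly to $e^{i\theta F'(\obs{K})}$ as $t\to\infty$. By L\'evy's continuity theorem, in every state,
\begin{equation}
\label{eq:velocity}
\obs{U}(t)^\dagger\obs{T}\obs{U}(t)/t\to F'(\obs{K})\quad\text{in distribution}.
\end{equation}
Since $F'>0$, every state eventually passes the mark with probability tending to $1$, and $f(t)\to1$.

Suppose that $f(t)<1$ for some $t>0$. Then $f(t)=1/4$ by Lemma~\ref{lemma:kato}. For a unit vector $\psi=\obs{Q}\psi$, let $y=\norm{\obs{P}\psi(t)}\leq1/2$. Splitting $\psi(t)$ with $\obs{P}$ and $\obs{Q}$ gives
\begin{equation}
\norm{\obs{P}\psi(2t)}\leq y+\tfrac12\sqrt{1-y^2}\leq\tfrac12+\tfrac{\sqrt3}{4}<1.
\end{equation}
So $f(2t)=1/4$ as well, and by induction $f(2^nt)=1/4$ for all $n$. This contradicts $f\to1$.
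\end{proof}

%------------------------------------------------------------%
\subsection{The timeless wavefunction}
\label{s:timeless}

Let $\mc{D}$ be the span of the vectors $\obs{W}(g\otimes\phi)$, with $\hat g\in C_c^\infty(\R)$ and $\phi$ in the domain of $\obs{h}_0$. It is dense and contained in the domain of $\obs{H}$. Functions of $\kappa$ will be extended by zero on $\mc{K}_0^\perp$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}(b)]
By linearity, it suffices to consider $\psi=\obs{W}(g\otimes\phi)$. Define $m_\tau\in C_c^\infty(\R)$ by
\begin{equation}
m_\tau(F(k))=e^{ik\tau}\hat g(k)/F'(k),
\end{equation}
and $m_\tau(E)=0$ for $E\leq\inf F$. The substitution $E=F(k)$ gives
\begin{equation}
\psi(\tau;t)=\Big(\int\frac{m_\tau(E)}{2\pi}e^{-iEt}\dd{E}\Big)\obs{W}(\tau)e^{-i\obs{h}_0t}\phi.
\end{equation}
The scalar factor is a Schwartz function of $t$, so~\eqref{eq:average} converges absolutely. By Fourier inversion and the spectral theorem, $\Psi(\tau)=\obs{W}(\tau)m_\tau(-\obs{h}_0)\phi$. This is~\eqref{eq:history}, with
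\begin{equation}
\chi=(\hat g/F')(\kappa)\phi.
\end{equation}
The vector $\chi$ has spectral support of the stated kind. Conversely, any such $\chi$ is obtained by taking $\phi=\chi$, and $\hat g=F'$ on a large enough compact set.

Finally, for a test vector $\psi'=\obs{W}(j\otimes\phi')\in\mc{D}$,
\begin{multline}
\int\langle(\obs{H}\psi')(\tau),\Psi(\tau)\rangle\dd{\tau}\\
=\big\langle\hat j(\kappa)\phi',\big(F(\kappa)+\obs{h}_0\big)\chi\big\rangle=0.
\end{multline}
This is the constraint $\obs{H}\Psi=0$.
\end{proof}

The same substitution gives the inner product defined by group averaging,
\begin{equation}
\label{eq:inner}
\int_\R\langle\psi',\obs{U}(t)\psi\rangle\dd{t}=\langle\chi',F'(\kappa)\chi\rangle,
\end{equation}
where $\chi'$ corresponds to $\psi'$. Moreover, $\norm{\Psi(\tau)}=\norm{\chi}$ for every $\tau$. The uniformity assumed in~\cite{Stoica} therefore holds for all these timeless states, with one and the same observable $\obs{T}$.

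%------------------------------------------------------------%
\subsection{Recovering the Schr\"odinger equation}
\label{s:schrodinger}

\begin{implication}[Any dynamics]
\label{imp:any}
Let $\obs{W}(\tau)$ be the unitary propagator of a possibly $\tau$-dependent Hamiltonian $\obs{h}(\tau)$ on $\mc{K}$, and let $\varepsilon>0$. There is a time-independent $\obs{H}\geq-\varepsilon$, with $f=1$ and $b=1/4$, whose timeless states are $\Psi(\tau)=\obs{W}(\tau)\chi$ for all $\chi\in\mc{K}$, with the inner product of $\mc{K}$. In particular, on the domain on which the propagator solves its equation,
\begin{equation}
i\dv{\tau}\Psi(\tau)=\obs{h}(\tau)\Psi(\tau).
\end{equation}
\end{implication}
\begin{proof}
Apply Theorem~\ref{thm:exact} and~\eqref{eq:inner} with $\obs{h}_0=0$ and
\begin{equation}
\label{eq:exponential}
F(k)=\varepsilon\big(e^{k/\varepsilon}-1\big).
\end{equation}
Then $\mc{K}_0=\mc{K}$, $\kappa=0$, and $F'(\kappa)=1$.
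\end{proof}

For example, let $\mc{K}$ contain a spin and a pointer. Let $\obs{W}(\tau)$ be the identity for $\tau\leq0$, and the unitary of an ideal spin measurement for $\tau\geq1$. If the pointer is ready in $\chi$, a record is present with probability exactly $0$ for $\tau\leq0$ and exactly $1$ for $\tau\geq1$, with the Born weights. Measurements were described in this way in~\cite{GLM}, using the ideal clock. Here the total energy is bounded from below.

In Implication~\ref{imp:any} the total Hamiltonian was designed for the purpose. We can also start from a given one.

\begin{implication}[Subsystems]
\label{imp:subsystem}
Let $\obs{H}_c$ be unitarily equivalent to multiplication by $E$ on $L^2((0,\infty);\mc{N})$ for some Hilbert space $\mc{N}$, let $\obs{H}_s$ on $\hilbert_s$ be bounded from below, and let
\begin{equation}
\obs{H}=\obs{H}_c\otimes\obs{I}+\obs{I}\otimes\obs{H}_s-E_0.
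\end{equation}
For each $\delta>0$ there is a self-adjoint $\obs{T}$, acting on the clock alone and independent of $\obs{H}_s$ and $E_0$, with $f=1$ and $b=1/4$, such that the following holds. Every $\chi\in\mc{N}\otimes\hilbert_s$ in the spectral subspace $\obs{H}_s\leq E_0-\delta$ is the initial value of a timeless state, and this state obeys
\begin{equation}
\label{eq:subsystem}
i\dv{\tau}\Psi(\tau)=(\obs{H}_s-E_0)\Psi(\tau).
\end{equation}
If $\obs{H}_s$ has no spectrum in $(E_0-\delta,E_0)$, all the timeless states~\eqref{eq:history} are of this kind.
\end{implication}
\begin{proof}
Choose a smooth, positive, nondecreasing function $F'$ that equals $1$ on $[\delta,\infty)$ and has $\int_{-\infty}^\delta F'=\delta$. Then $F(k)=\int_{-\infty}^kF'$ is admissible, $\inf F=0$, and $F(k)=k$ for $k\geq\delta$. The unitary map $\zeta\mapsto g$ defined by $\hat g(k)=\sqrt{2\pi F'(k)}\,\zeta(F(k))$ takes multiplication by $E$ to $F(\obs{K})$ on $L^2(\R;\mc{N})$. Apply Theorem~\ref{thm:exact} with $\mc{K}=\mc{N}\otimes\hilbert_s$, $\obs{W}=\obs{I}$, and $\obs{h}_0=\obs{H}_s-E_0$. On the stated subspace, $\kappa=E_0-\obs{H}_s$.
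\end{proof}

The constant $E_0$ in~\eqref{eq:subsystem} contributes only a phase. This answers the question left open in~\cite{Stoica} for subsystems decoupled from such a clock. It covers every isolated nonrelativistic system whose internal energy is bounded from below: $\obs{H}_c$ is the kinetic energy of the center of mass, and $\obs{H}_s$ contains all the internal interactions.

On the invariant subspace $\obs{H}_c\geq\delta$, the clock Hamiltonian coincides with $\obs{K}$, so the distribution of $\obs{T}$ is translated rigidly by $t$. Compressed to this subspace, the spectral measure of $\obs{T}$ is a covariant POVM of the kind used in~\cite{HSL}, and the clock's own states of energy below $\delta$ supply its sharp dilation. So $\tau$ and $t$ can be strongly correlated, even though such states have tails at all intrinsic times.

%------------------------------------------------------------%
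\subsection{How far back can a clock jump?}
\label{s:depth}

Energy cannot lower the value $1/4$, but it can make the backward jumps short. For a self-adjoint $\obs{T}$ and $s>0$, let
\begin{equation}
B(s)=\sup_{t>0,\,a\in\R}\big\|1_{(-\infty,a]}(\obs{T})\obs{U}(t)1_{[a+s,\infty)}(\obs{T})\big\|^2.
\end{equation}
We say that a unit vector $\psi$ \emph{runs at rate at least} $v>0$ if $\|1_{[vt,\infty)}(\obs{T})\psi(t)\|\to1$ as $t\to\infty$.

\begin{proposition}
\label{prop:depth}
Let $\obs{H}$ be bounded from below. If some state of finite mean energy $\mc{E}$ above $\inf\sigma(\obs{H})$ runs at rate at least $v$, then
\begin{equation}
\label{eq:depth-lower}
\liminf_{s\to\infty}\frac{\ln B(s)}{s}\geq-\frac{2\pi\mc{E}}{v}.
\end{equation}
The constant $2\pi$ cannot be lowered. The clock~\eqref{eq:exponential} satisfies
\begin{equation}
\label{eq:depth-upper}
B(s)\leq\frac{1}{8\pi^3\varepsilon s\,(e^{2\pi\varepsilon s}-1)},
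\end{equation}
and it has states with $\mc{E}/v$ arbitrarily close to $\varepsilon$.
\end{proposition}

The lower bound is an analyticity argument of the kind used in~\cite{FacchiLonigro,BKS,ChenWong}. The upper bound uses the Mellin transform, following Perry's method in scattering theory~\cite{Perry}; see also~\cite{Soffer}.

\begin{proof}
Shift $\obs{H}$ so that $\inf\sigma(\obs{H})=0$, and fix $y>0$. Choose $a$ such that $\Pi_1=1_{(-\infty,a]}(\obs{T})$ satisfies $\norm{\psi-\Pi_1\psi}\leq e^{-y\mc{E}}/4$. For large $s$, let $t_s=(a+s)/v$, $\Pi_2=1_{[a+s,\infty)}(\obs{T})$, and
\begin{equation}
G(z)=\langle\Pi_2\psi(t_s),e^{-i\obs{H}z}\Pi_1\psi\rangle.
\end{equation}
This function is analytic in the lower half-plane, continuous up to the real axis, and bounded by $1$. Taking adjoints shows that $\abs{G}\leq\sqrt{B(s)}$ on the negative real axis. The harmonic measure of this half-axis at $t_s-iy$ is $\theta_s/\pi$, where $\theta_s=\arctan(y/t_s)$. Since $\ln\abs{G}$ is bounded by the Poisson integral of its boundary values,
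\begin{equation}
\abs{G(t_s-iy)}\leq B(s)^{\theta_s/2\pi}.
\end{equation}
On the other hand, $G(t_s-iy)$ differs from $\langle\psi,e^{-y\obs{H}}\psi\rangle$ by at most $\norm{\psi-\Pi_1\psi}+\norm{\psi(t_s)-\Pi_2\psi(t_s)}$, and the second term tends to $0$. By Jensen's inequality, $\langle\psi,e^{-y\obs{H}}\psi\rangle\geq e^{-y\mc{E}}$. Hence $\abs{G(t_s-iy)}\geq e^{-y\mc{E}}/2$ for large $s$, and
\begin{equation}
\frac{\ln B(s)}{s}\geq-\frac{2\pi(y\mc{E}+\ln2)}{s\theta_s}.
\end{equation}
Since $s\theta_s\to yv$, letting $s\to\infty$ and then $y\to\infty$ proves~\eqref{eq:depth-lower}.

For~\eqref{eq:depth-upper}, reduce to the scalar case as before, rescale to $\varepsilon=1$, and drop the constant in $F$. Multiply the symbol $\exp(-ite^k)$ by $\exp(\nu k-\nu e^k)$, which is at most $1$ and tends to $1$ as $\nu\downarrow0$. At $\tau'-\tau=r$, the resulting kernel is
\begin{equation}
\tfrac1{2\pi}\Gamma(\nu-ir)(\nu+it)^{-\nu+ir}.
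\end{equation}
It converges locally uniformly for $r>0$. As $\abs{\Gamma(ir)}^2=\pi/(r\sinh\pi r)$, the limit has squared modulus $1/[2\pi r(e^{2\pi r}-1)]$ for every $t>0$. Bounding the operator norm by the Hilbert-Schmidt norm,
\begin{equation}
B(s)\leq\int_s^\infty\frac{(r-s)\dd{r}}{2\pi r(e^{2\pi r}-1)}.
\end{equation}
Using $r\geq s$ and $e^{2\pi r}-1\geq e^{2\pi(r-s)}(e^{2\pi s}-1)$ in the denominator gives~\eqref{eq:depth-upper}.

Finally, $F'=(F+\varepsilon)/\varepsilon$. By~\eqref{eq:velocity}, with $\obs{h}_0=0$, every state whose excitation energy is supported in $(\varepsilon v,\varepsilon v+\delta)$ runs at rate at least $v$. Since $\delta>0$ is arbitrary, $\mc{E}/v$ comes arbitrarily close to $\varepsilon$, and~\eqref{eq:depth-upper} shows that $2\pi$ is optimal.
\end{proof}

This clock is a familiar one. Let $\obs{H}_c$ be the kinetic energy of finitely many free nonrelativistic particles, and let
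\begin{equation}
\obs{D}=\tfrac12\sum_n\big(\mathbf{x}_n\cdot\mathbf{p}_n+\mathbf{p}_n\cdot\mathbf{x}_n\big)
\end{equation}
be their virial. Since $e^{i\theta\obs{D}}\obs{H}_ce^{-i\theta\obs{D}}=e^{-2\theta}\obs{H}_c$, the operators $\obs{T}=\obs{D}/2\varepsilon$ and $\obs{K}=\varepsilon\ln(\obs{H}_c/\varepsilon)$ satisfy the Weyl relations. By the Stone-von Neumann theorem, $\obs{H}_c-\varepsilon$ has the form~\eqref{eq:H}, with $F$ as in~\eqref{eq:exponential}. The virial has served as a time variable in classical cosmological models~\cite{BKM}. For a free quantum gas, this collective observable is optimal both in the probability of its reversals and in the decay rate of their length.

%------------------------------------------------------------%
\section{Conclusions}
\label{s:conclusions}

Of the three properties of the ideal clock, two survive intact when energy is bounded from below. The time observable can be sharp, and the evolution relative to it can be exactly that of the Schr\"odinger equation, including measurements that leave permanent records. The third property, the absence of reversals with respect to $t$, fails by a definite amount. A clock that can pass a mark with certainty has a worst-case backward probability of at least $1/4$, and there are clocks with exactly this value that keep the other two properties.

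The bound is a supremum over states. Specially prepared states can keep time much better, as they do in quasi-ideal clocks~\cite{WSO} and in Section~\ref{s:schrodinger}. What positive energy excludes is a guarantee based only on the information that the mark has been passed.

Some questions remain. The Hamiltonians~\eqref{eq:H} are nonlocal in $\tau$. I have not shown that their time observables are selected as pointer observables, and since $F$ is not unique, optimality does not settle the preferred-time problem~\cite{StoicaPreferred}. It also remains to be seen which prescribed interactions between a clock and the rest of the world leave room for a time that is both exact and optimal.

%------------------------------------------------------------%
\end{document}
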